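\documentclass[11pt,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{Decay-Independent Constraint on the Triplet Vacuum Expectation Value\\ of the Georgi-Machacek Model from Same-Sign $W$ Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for $pp\to W^\pm W^\pm jj$ give the leading direct limit on the triplet vacuum expectation value $v_\Delta$ of the Georgi-Machacek model.
The published exclusion curves assume that the doubly-charged Higgs boson decays only into $W$ pairs, which fails when cascade decays are open.
We remove this assumption.
For potentials with a stable vacuum and tree-level unitarity, we prove a closed-form lower bound on the same-sign signal in terms of $v_\Delta$ and the 5-plet mass $m_5$.
It applies to every spectrum except an explicitly delimited corner with $m_5<504$~GeV and $v_\Delta\gtrsim35$~GeV.
Existing data then give $v_\Delta<18$~GeV at $m_5=200$~GeV outside that corner.
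At $m_5=1$~TeV they give $v_\Delta<33$~GeV, whereas the earlier analytic bound valid for all spectra is 57~GeV.
Between 300 and 600~GeV, cascade decays weaken the limit by roughly a factor of two.
Explicit stable potentials show that this loss is real, and come within about 10\% of our limit.
\end{abstract}
\maketitle

\section{Introduction}

The discovery of the 125-GeV Higgs boson has left open whether isospin multiplets larger than a doublet take part in electroweak symmetry breaking.
In the Georgi-Machacek (GM) model~\cite{GM}, a custodial symmetry lets two triplets acquire a sizeable vacuum expectation value (VEV) $v_\Delta$ while $\rho=1$ at tree level.
The model contains a 5-plet of Higgs bosons with mass $m_5$.
Its doubly-charged member $H_5^{\pm\pm}$ couples to $W^\pm W^\pm$ in proportion to $s_H\equiv2\sqrt2\,v_\Delta/v$, where $v=246$~GeV.

Chiang, Kanemura and Yagyu~\cite{CKY} used this coupling to turn the 8-TeV measurement of $pp\to W^\pm W^\pm jj$ into an exclusion on the $m_5$-$v_\Delta$ plane.
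They found $v_\Delta\lesssim30$, 37 and 55~GeV for $m_5=200$, 400 and 600~GeV.
Dedicated searches at 13~TeV have since tightened the limit~\cite{CMS17,CMS21,ATLASWW}.
The strongest result we know of is the ATLAS combination~\cite{ATLAScomb}, which excludes $s_H$ above 0.10--0.36 for $200~\text{GeV}\le m_5\le1500$~GeV.

All these curves take the branching ratio $\mathcal B_{WW}\equiv\mathcal B(H_5^{\pm\pm}\to W^\pm W^\pm)$ to be unity, as it is in the two-parameter H5plane benchmark~\cite{H5plane}.
The model has seven free parameters, however, and its 3-plet $H_3$ may be lighter than the 5-plet.
The decays $H_5\to H_3W$ and $H_5\to H_3H_3$ then compete with $H_5\to WW$~\cite{CKYamada}, and they are not suppressed by $s_H$.
Ismail, Logan and Wu~\cite{ILW} included them point by point in a random scan, and found that the excluded points closely follow the benchmark curve.
More recent scans and fits of the model can be found in Refs.~\cite{Das,NLO,CE}.
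A finite sample cannot show that all points above a curve are excluded.
The best analytic bound we know of on the $m_5$-$v_\Delta$ plane that holds for every spectrum is the unitarity bound of Logan and Rentala~\cite{LR},
\begin{align}
s_H^2<\frac35\,\frac{16\pi v^2-5m_h^2}{4m_5^2+5m_h^2},
\label{LRbound}
\end{align}
which is empty for $m_5<650$~GeV.

In this work, we prove that $s_H^2\mathcal B_{WW}$ cannot fall below an explicit function of $m_5$ and $s_H$.
The reason is that a fast cascade needs a light 3-plet, and a 3-plet that is too light either violates unitarity or implies a deeper minimum of the potential.
The bound converts any present or future benchmark limit into a limit for general spectra.
We do not tighten the curve within the benchmark itself, which would require new data.
No simulation is used, and every number below follows from the displayed formulas and the quoted experimental limits.

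Section~\ref{sec:GM} fixes our notation and assumptions.
The lower bound on the signal is derived in Section~\ref{sec:floor}.
In Section~\ref{sec:LHC} we apply it to the LHC data and show that it is nearly optimal.
We conclude in Section~\ref{sec:summary}.

\section{Georgi-Machacek Model \label{sec:GM}}

The scalars form a bidoublet $\Phi$ and a bitriplet of $SU(2)_L\times SU(2)_R$.
In the Cartesian basis the bitriplet is a real $3\times3$ matrix $X$.
We write $\varphi^2=\text{Tr}\,\Phi^\dagger\Phi$ and $\text{Tr}(\Phi^\dagger\tau^a\Phi\tau^b)=\varphi^2O_{ab}/4$, where $\tau^a=\sigma^a/2$ and $O\in SO(3)$.
We also use $A\cdot B=\text{Tr}\,A^TB$, $\|A\|^2=A\cdot A$, and the cofactor matrix $\text{cof}\,X$.
With the couplings of Ref.~\cite{HKL}, the most general custodially symmetric potential is
\begin{align}
V={}&\frac{\mu_2^2}{2}\varphi^2+\frac{\mu_3^2}{2}\|X\|^2+\lambda_1\varphi^4+\lambda_2\varphi^2\|X\|^2+\lambda_3\|X^TX\|^2+\lambda_4\|X\|^4\notag\\
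&-\frac{\lambda_5}{2}\varphi^2\,O\cdot\text{cof}\,X-\frac{M_1}{4}\varphi^2\,O\cdot X-6M_2\det X .
\label{V}
\end{align}
The electroweak vacuum has $\varphi=v_\phi$, $O={\bf 1}$ and $X=v_\Delta{\bf 1}$, with $v_\phi^2+8v_\Delta^2=v^2$.
We define $c_H=v_\phi/v$ and $t=s_H^2$, with $0<t<1$, so that $v_\Delta=87.0~\text{GeV}\times s_H$.

The 5-plet and 3-plet masses and the singlet mass matrix are~\cite{HKL}
\begin{align}
m_5^2&=\frac{M_1v_\phi^2}{4v_\Delta}+12M_2v_\Delta+\frac32\lambda_5v_\phi^2+8\lambda_3v_\Delta^2,\qquad
m_3^2=\Big(\frac{M_1}{4v_\Delta}+\frac{\lambda_5}{2}\Big)v^2,\notag\\
\mathcal M_{11}^2&=8\lambda_1v_\phi^2,\qquad
\mathcal M_{12}^2=\frac{\sqrt3}{2}v_\phi\big[4(2\lambda_2-\lambda_5)v_\Delta-M_1\big],\notag\\
\mathcal M_{22}^2&=\frac{M_1v_\phi^2}{4v_\Delta}-6M_2v_\Delta+8(\lambda_3+3\lambda_4)v_\Delta^2 .
\label{masses}
\end{align}
We denote the lighter singlet mass by $m_1$.
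The formulas below hold for any $m_1$.
All numerical values assume that the lighter singlet is the observed boson, $m_1=m_h=125$~GeV.

We make the two standard theoretical assumptions.
The first is that the electroweak vacuum is a global minimum of Eq.~(\ref{V}).
In particular $V$ is bounded from below, and the directions $X\propto\text{diag}(1,0,0)$ and $X\propto{\bf 1}$ at $\varphi=0$ give
\begin{align}
\lambda_3+\lambda_4\ge0,\qquad\lambda_3+3\lambda_4\ge0 .
\label{bfb}
\end{align}
The second is tree-level unitarity, $|a_0|\le1/2$.
It requires the following quantities to be at most $8\pi$ in magnitude~\cite{AK,HKL}:
\begin{align}
&x_1^\pm=12\lambda_1+14\lambda_3+22\lambda_4\pm\sqrt{(12\lambda_1-14\lambda_3-22\lambda_4)^2+144\lambda_2^2},\notag\\
&x_2^\pm=4\lambda_1-2\lambda_3+4\lambda_4\pm\sqrt{(4\lambda_1+2\lambda_3-4\lambda_4)^2+4\lambda_5^2},\notag\\
&16\lambda_3+8\lambda_4,\quad4\lambda_3+8\lambda_4,\quad4\lambda_2-\lambda_5,\quad4\lambda_2+2\lambda_5,\quad4\lambda_2-4\lambda_5 .
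\label{eigen}
\end{align}
Our bounds need only $x_1^+\le8\pi$.
Let $w=(7\lambda_3+11\lambda_4)/6$.
Since $x_1^+/24$ is the larger eigenvalue of the quadratic form $\lambda_1p^2+\lambda_2pr+wr^2$, this condition reads
\begin{align}
\lambda_1p^2+\lambda_2\,pr+w\,r^2\le\frac\pi3\,(p^2+r^2)\quad\text{for all real }p,\,r .
\label{unit}
\end{align}

We work with leading-order two-body widths, and neglect the lepton Yukawa coupling of the triplet, which is of order $m_\nu/v_\Delta$.
The only decays of $H_5^{++}$ are then into $W^+W^+$, $H_3^+W^+$ and $H_3^+H_3^+$.
With $x=m_W^2/m_5^2$, the first two widths are~\cite{GMCALC}
\begin{align}
\Gamma_{WW}=\frac{m_5^3}{16\pi v^2}\,s_H^2f,\qquad
\Gamma_{H_3W}=\frac{m_5^3}{16\pi v^2}\,2c_H^2L(m_3),
\label{widths}
\end{align}
where
\begin{align}
f=(1-4x+12x^2)\sqrt{1-4x},\qquad
L(m)=\Big[\Big(1-\frac{m^2}{m_5^2}+x\Big)^2-4x\Big]^{3/2}
\end{align}
for $m<m_5-m_W$, and $L=0$ otherwise.
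The function $L$ is non-increasing in $m$.
Throughout we take $m_5\ge200$~GeV and $m_W=80.4$~GeV.

\section{Guaranteed Same-Sign Signal \label{sec:floor}}

The production cross section in vector boson fusion is proportional to $s_H^2$, so the same-sign signal is fixed by $m_5$ and $s_H^2\mathcal B_{WW}$.
Define
\begin{align}
\mu_a^2(t)&=\frac{m_5^2+2m_1^2-\frac{3\pi}{2}\,t\,v^2}{3(1-t)},\label{mua}\\
\mu_b^2(t)&=\frac{(2-t)\,m_5^2-\pi v^2\big[\frac32+\frac{32}{27}(1-2t)^2\big]}{2-t+3t^2},\label{mub}\\
\mu^2&=\max\{\mu_a^2,\ \mu_b^2,\ m_5^2/4\},\qquad\epsilon(m)=2L(m)/f .
\end{align}
Our main result is that, under the two assumptions of Section~\ref{sec:GM}, every point with $m_3\ge m_5/2$ satisfies
\begin{align}
s_H^2\,\mathcal B_{WW}\ \ge\ \frac{t^2}{t+(1-t)\,\epsilon(\mu)} .
\label{floor}
\end{align}
Moreover, the condition $m_3\ge m_5/2$ holds automatically whenever
\begin{align}
(1+3t)\,m_5^2+8m_1^2\ge6\pi t\,v^2 .
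\label{closed}
\end{align}
This covers all $s_H$ if $m_5\ge504$~GeV, and all $s_H\le0.40$ if $m_5\ge200$~GeV.
The derivation has three steps, in which we set $v=1$.

First, we show that $m_3^2\ge\mu_a^2$.
Both trilinear couplings can be eliminated from Eq.~(\ref{masses}), leaving
\begin{align}
m_5^2+2\mathcal M_{22}^2=3c_H^2m_3^2+3(\lambda_3+2\lambda_4)\,t .
\label{sumrule}
\end{align}
This relation is known; it underlies Eq.~(14) of Ref.~\cite{Das}.
Equation~(\ref{unit}) gives $w\le\pi/3$, and hence Eq.~(\ref{bfb}) gives
\begin{align}
\lambda_3+2\lambda_4=\frac32w-\frac34(\lambda_3+\lambda_4)\le\frac\pi2 .
\end{align}
A diagonal entry of a symmetric matrix is at least its lowest eigenvalue, so $\mathcal M_{22}^2\ge m_1^2$.
Inserting these two inequalities into Eq.~(\ref{sumrule}) yields $m_3^2\ge\mu_a^2$.
The inequality $\mu_a^2\ge m_5^2/4$ is exactly Eq.~(\ref{closed}).

Second, we show that $m_3^2\ge\mu_b^2$.
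We compare the vacuum energy $V_0$ with the energy of the configurations
\begin{align}
\varphi^2=c_H^2+p,\qquad O={\bf 1},\qquad X=(1+u)\,v_\Delta{\bf 1} .
\end{align}
Let $n=3v_\Delta^2=3t/8$ and $N=m_5^2-c_H^2m_3^2$.
Stationarity removes the terms linear in $p$ and $u$.
By Eq.~(\ref{masses}), the trilinear couplings are given by $M_1/(4v_\Delta)=m_3^2-\lambda_5/2$ and $12M_2v_\Delta=N-\lambda_5c_H^2-\lambda_3t$.
Substituting them in Eq.~(\ref{V}), we obtain the exact expression
\begin{align}
V-V_0={}&\lambda_1p^2+npu\Big[\lambda_2(2+u)-m_3^2-\frac{\lambda_5}{2}(1+u)\Big]+\frac n2\mathcal M_{22}^2u^2\notag\\
&+\frac{nu^3}{6}\big[(4\lambda_3+9\lambda_4)t+\lambda_5c_H^2-N\big]+\frac{nu^4}{8}(\lambda_3+3\lambda_4)t .
\label{exact}
\end{align}
Equation~(\ref{sumrule}) gives $\mathcal M_{22}^2=c_H^2m_3^2-N/2+\frac32(\lambda_3+2\lambda_4)t$.

We now choose the configurations on which $\lambda_5$ cancels.
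For $q\equiv1+u>0$, we take
\begin{align}
p=\frac{c_H^2u^2}{3q},\qquad r=n(q^2-1).
\end{align}
They are admissible because $p\ge0$.
Equation~(\ref{exact}) becomes
\begin{align}
V-V_0=\lambda_1p^2+\lambda_2pr+(\lambda_4+\theta\lambda_3)r^2
+\frac{nu^2}{12}\Big[\frac{2(q+2)}{q}c_H^2m_3^2-(2q+1)N\Big],
\label{trial}
\end{align}
where
\begin{align}
\theta=\frac{3q^2+10q+5}{9(q+1)^2}=\frac13+\frac{4q+2}{9(q+1)^2}\in\Big[\frac13,\frac59\Big].
\end{align}
For this range of $\theta$, Eq.~(\ref{bfb}) implies
\begin{align}
w-(\lambda_4+\theta\lambda_3)=\frac{8-9\theta}{6}(\lambda_3+\lambda_4)+\frac{3\theta-1}{6}(\lambda_3+3\lambda_4)\ge0 .
\end{align}
The first three terms of Eq.~(\ref{trial}) are therefore bounded above by the quadratic form in Eq.~(\ref{unit}), and so by $\frac\pi3(p^2+r^2)$.
Global stability requires $V-V_0\ge0$.
Dividing by $nu^2/12$, we find
\begin{align}
(2q+1)N\le\frac{2(q+2)}{q}c_H^2m_3^2+\pi\Big[\frac{32c_H^4(q-1)^2}{27\,t\,q^2}+\frac32\,t\,(q+1)^2\Big]
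\label{family}
\end{align}
for all $q>0$, with $q=1$ included by continuity.
Setting $q=(1-t)/t$ and multiplying by $t$ gives
\begin{align}
(2-t)\big[m_5^2-(1-t)m_3^2\big]\le2t(1+t)\,m_3^2+\pi\Big[\frac32+\frac{32}{27}(1-2t)^2\Big],
\end{align}
which is $m_3^2\ge\mu_b^2$.

Finally, let $m_3\ge m_5/2$.
The decay into $H_3^+H_3^+$ is closed, so Eq.~(\ref{widths}) gives $\mathcal B_{WW}=t/[t+(1-t)\epsilon(m_3)]$.
The first two steps give $m_3\ge\mu$, and hence $\epsilon(m_3)\le\epsilon(\mu)$.
This proves Eq.~(\ref{floor}).

The bound $\mu_a$ is the stronger one below about 600~GeV.
It uses only local stability, Eq.~(\ref{bfb}) and unitarity, so it also holds in a metastable vacuum.
If one imposes $|a_0|\le\eta/2$ instead, $\pi$ is replaced by $\eta\pi$ in Eqs.~(\ref{mua}), (\ref{mub}) and (\ref{closed}).

The corner left out by Eq.~(\ref{closed}) shrinks further once the Higgs couplings are used.
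The $hVV$ and $hf\bar f$ couplings relative to the Standard Model are $\kappa_V=c_Hc_\alpha+\sqrt{8/3}\,s_Hs_\alpha$ and $\kappa_f=c_\alpha/c_H$, where $\alpha$ is the singlet mixing angle.
Eliminating $\alpha$ gives
\begin{align}
P(t)\equiv\frac83\,t\,\big[1-(1-t)\kappa_f^2\big]-\big[\kappa_V-(1-t)\kappa_f\big]^2=0 .
\end{align}
Suppose that $\kappa_V$ and $\kappa_f$ both lie in $[0.9,1.1]$.
The value $P(0.28)$ is concave in $(\kappa_V,\kappa_f)$ and positive at the four corners of this square, so it is positive throughout.
Since $P$ is convex in $t$ and $P(0)\le0$, we conclude that $t<0.28$.
Equation~(\ref{closed}) then holds for all $m_5\ge330$~GeV.

\section{Current LHC Constraint \label{sec:LHC}}

Let $s_0(m_5)$ be an experimental upper limit on $s_H$ derived for $\mathcal B_{WW}=1$.
As in Ref.~\cite{ILW}, we read it in the narrow-width approximation as $s_H^2\mathcal B_{WW}\le s_0^2$, and we do not count cascade events as signal.
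If $m_3\ge m\ge m_5/2$, this condition gives $t^2\le s_0^2\,[t+(1-t)\epsilon]$, that is,
\begin{align}
s_H^2\le\frac12\Big[(1-\epsilon)s_0^2+\sqrt{(1-\epsilon)^2s_0^4+4\epsilon s_0^2}\,\Big],\qquad\epsilon=\epsilon(m).
\label{limit}
\end{align}

The bound $\mu$ itself depends on $s_H$, so some care is needed to exclude all larger values of $s_H$.
After clearing denominators, each of the conditions $\mu_a^2(t)\ge m^2$ and $\mu_b^2(t)\ge m^2$ states that a concave function of $t$ is nonnegative.
Each therefore holds on an interval if it holds at the two ends.
To establish a limit $s_*$, suppose that $s_*<s_H\le s_k$, starting from $s_1=1$.
Take the smaller endpoint value of $\mu_a^2$ and the smaller endpoint value of $\mu_b^2$.
Let $m^2$ be the largest of these two numbers and $m_5^2/4$.
Equation~(\ref{limit}) then gives a new upper bound $s_{k+1}$, and the limit is proven as soon as $s_{k+1}\le s_*$.
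For example, take $m_5=1$~TeV, $s_0=0.35$ and $s_*=0.37$.
Three steps give $m=619$, 846 and 871~GeV, and $s_H\le0.522$, 0.380 and 0.366.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{rcccccc}
$m_5$ [GeV]&$s_0=0.10$&0.15&0.20&0.25&0.35&Eq.~(\ref{closed}) holds for\\ \hline
200&0.100&0.150&0.200&0.425&0.515&$s_H\le0.40$\\
300&0.210&0.280&0.360&0.445&0.565&$s_H\le0.49$\\
400&0.255&0.315&0.375&0.430&0.540&$s_H\le0.65$\\
600&0.270&0.330&0.380&0.420&0.505&all $s_H$\\
800&0.185&0.235&0.275&0.320&0.405&all $s_H$\\
1000&0.140&0.185&0.230&0.275&0.370&all $s_H$\\
1500&0.105&0.155&0.205&0.255&0.355&all $s_H$
\end{tabular}
\end{ruledtabular}
\caption{Decay-independent upper limit on $s_H$, rounded upward, for a given benchmark limit $s_0$.
The entries apply to every point with $m_3\ge m_5/2$.
The last column shows where this condition is automatic.}
\label{tab:limit}
\end{table}

Table~\ref{tab:limit} lists the resulting limits.
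At each entry the total width is below $0.1\,m_5$.
As in the experimental analyses, broader states are outside the narrow-width treatment.
In applying the table we use only limits that the collaborations quote numerically, and we have not digitized their curves.

At $m_5=200$~GeV, CMS excludes $s_H>0.2$~\cite{CMS17}.
This limit carries over unchanged, because Eq.~(\ref{mua}) closes the two-body cascade for $s_H<0.34$, and the signal remains too large beyond that value.
We obtain
\begin{align}
v_\Delta<18~\text{GeV}\qquad(m_5=200~\text{GeV}).
\end{align}
The only points not covered have both $s_H>0.40$ and $m_3<100$~GeV.

For heavy 5-plets, the ATLAS combination gives $s_0\le0.36$ up to 1.5~TeV~\cite{ATLAScomb}.\footnote{The combination includes $H_5^\pm\to W^\pm Z$.
For this channel, $2L$ in Eq.~(\ref{widths}) becomes $L+L|_{m_W\to m_Z}\le2L$.
The factor $f$ becomes $[(1-x-z)^2+8xz][(1-x-z)^2-4xz]^{1/2}$ with $z=m_Z^2/m_5^2$, which differs from $f$ by less than 1\% at these masses.
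Equation~(\ref{floor}) thus holds for both channels with $\epsilon\to1.01\,\epsilon$.
We assume, as usual, that a signal at least as large as an excluded one in both channels is excluded.
The same-sign channel alone has $s_0\le0.42$~\cite{ATLASWW}, which gives $s_H<0.44$ at 1~TeV.}
We obtain
\begin{align}
v_\Delta<33~\text{GeV}\quad(m_5=1~\text{TeV}),\qquad
v_\Delta<32~\text{GeV}\quad(m_5=1.5~\text{TeV}),
\end{align}
with no restriction on the 3-plet mass.
Equation~(\ref{LRbound}) gives 57 and 38~GeV at these masses.
Wherever the observed limit lies below 0.36, our bound improves with it according to Table~\ref{tab:limit}.

At intermediate masses the loss is substantial.
The expected ATLAS limits in the same-sign channel are $s_0=0.21$, 0.25 and 0.32 at 300, 450 and 1000~GeV~\cite{ATLASWW}.
They translate into 0.38, 0.43 and 0.34, respectively.
The first two are only comparable to the reach of the Higgs signal strengths, which in the analysis of Ref.~\cite{ILW} allow $s_H\simeq0.4$.
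In this window, Eq.~(\ref{limit}) scales as $s_H\lesssim\epsilon^{1/4}\sqrt{s_0}$ for small $s_0$.
A future sensitivity of $s_0=0.10$ would exclude $v_\Delta>24$~GeV at all the masses in the table.

We now show that the loss is a property of the model and not of our estimates.
With $v=1$, consider the potentials
\begin{align}
V={}&\Big\|\frac{b+e}{\sqrt2}X-\frac{2e}{s_H}\,\text{cof}\,X-\frac{b\,s_H}{4c_H^2}\varphi^2O\Big\|^2
+\ell_1\varphi^2\big(\|X\|^2-O\cdot\text{cof}\,X\big)\notag\\
&+\ell_2\varphi^2\|X-v_\Delta O\|^2+\ell_3(\varphi^2-c_H^2)^2,\qquad\ell_i>0 .
\label{sos}
\end{align}
To see that the $\ell_1$ term is nonnegative, rotate $O$ to ${\bf 1}$, and let $S$ and $A$ be the symmetric traceless and antisymmetric parts of $X$.
The bracket then equals $\frac32\|S\|^2+\frac12\|A\|^2$.
All four terms are thus nonnegative, and all vanish in the electroweak vacuum, which is therefore a global minimum.

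We expand Eq.~(\ref{sos}) using $2\|\text{cof}\,X\|^2=\|X\|^4-\|X^TX\|^2$ and $X\cdot\text{cof}\,X=3\det X$.
Up to a constant it has the form of Eq.~(\ref{V}), with
\begin{align}
&\lambda_1=\frac{3b^2s_H^2}{16c_H^4}+\ell_3,\quad\lambda_2=\ell_1+\ell_2,\quad
\lambda_4=-\lambda_3=\frac{2e^2}{s_H^2},\quad\lambda_5=2\ell_1-\frac{2be}{c_H^2},\notag\\
&M_1=\sqrt2\,s_H\Big[\frac{b(b+e)}{c_H^2}+2\ell_2\Big],\qquad M_2=\frac{\sqrt2\,e(b+e)}{s_H}.
\end{align}
Equation~(\ref{masses}) gives
\begin{align}
&m_5^2=(b+2e)^2+(3\ell_1+2\ell_2)c_H^2,\qquad m_3^2=\frac{b^2}{c_H^2}+\ell_1+2\ell_2,\notag\\
&\mathcal M_{22}^2=(b-e)^2+2\ell_2c_H^2,\qquad\mathcal M_{12}^2=-\sqrt{\frac32}\,\frac{s_H}{c_H}\,b(b-e).
\end{align}
For $\mathcal M_{22}^2>m_h^2$, we fix $\ell_3$ by $8\lambda_1c_H^2=m_h^2+(\mathcal M_{12}^2)^2/(\mathcal M_{22}^2-m_h^2)$.
The lighter singlet then has mass $m_h$.

\begin{table}[t]
\begin{ruledtabular}
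\begin{tabular}{ccccccccccccccc}
&$b$&$e$&$\ell_1$&$\ell_2$&$\lambda_1$&$x_1^+/8\pi$&$m_5$&$m_H$&$\kappa_V$&$\kappa_f$&$m_3$&$\mu$&$\mathcal B_{WW}$&$\mathcal B_{\rm min}$\\ \hline
A&0.36&0.24&0.60&0.165&0.036&0.959&400&139&1.05&1.01&255&246&0.247&0.212\\
B&0.70&0.08&1.83&0.12&0.047&0.999&600&203&1.07&0.94&397&366&0.246&0.179\\
C&3.25&0.20&1.17&0.01&0.256&0.991&1000&813&1.07&0.97&880&873&0.909&0.883
\end{tabular}
\end{ruledtabular}
\caption{Stable and unitary potentials of the form (\ref{sos}) with $s_H=0.30$ and $m_h=125$~GeV.
Masses are in GeV, $m_H$ is the heavier singlet mass, and $\mathcal B_{\rm min}$ is the lower bound on $\mathcal B_{WW}$ from Eq.~(\ref{floor}).}
\label{tab:points}
\end{table}

Table~\ref{tab:points} gives three such points.
All have $\ell_3>0.03$ and $x_1^-\ge-12\lambda_2>-8\pi$, and the remaining quantities in Eq.~(\ref{eigen}) are below 16 in magnitude.
Points A and B have $s_H\sqrt{\mathcal B_{WW}}=0.149$.
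They therefore evade a benchmark limit $s_0=0.15$, although their $s_H$ is twice as large.
The close agreement with the benchmark curve seen in the scan of Ref.~\cite{ILW} is thus not a general property of the model.
For this $s_0$, Table~\ref{tab:limit} gives 0.315 and 0.330, so no argument from the same inputs can lower these entries by more than 10\%.
At point C the corresponding gap is below 2\%.
We do not claim that these points pass all other tests, such as $h\to\gamma\gamma$ or direct searches for $H_3$ and $H$.
They show that such information is needed to do appreciably better.

\section{Conclusions \label{sec:summary}}

We have extended the same-sign $W$ constraint on the $m_5$-$v_\Delta$ plane of the GM model to spectra with cascade decays.
Vacuum stability and tree-level unitarity imply the lower bound (\ref{floor}) on the signal at leading order.
It holds for all spectra when $m_5\ge504$~GeV.
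At lower masses, down to 200~GeV, the only exception is a corner with $s_H>0.40$ and $m_3<m_5/2$.
Current data give $v_\Delta<18$~GeV at $m_5=200$~GeV outside this corner, and $v_\Delta<33$ and 32~GeV at 1 and 1.5~TeV.
Between 300 and 600~GeV, explicit stable potentials evade the benchmark limit by a factor of two, nearly as much as our bound allows.
Searches for $H_5^{\pm\pm}\to H_3^\pm W^\pm$ would therefore be most valuable in this mass range.

\begin{thebibliography}{99}
\bibitem{GM} H.~Georgi and M.~Machacek, Nucl.\ Phys.\ B {\bf 262}, 463 (1985); M.~S.~Chanowitz and M.~Golden, Phys.\ Lett.\ B {\bf 165}, 105 (1985).
\bibitem{CKY} C.-W.~Chiang, S.~Kanemura and K.~Yagyu, arXiv:1407.5053.
\bibitem{CMS17} CMS Collaboration, Phys.\ Rev.\ Lett.\ {\bf 120}, 081801 (2018), arXiv:1709.05822.
\bibitem{CMS21} CMS Collaboration, Eur.\ Phys.\ J.\ C {\bf 81}, 723 (2021), arXiv:2104.04762.
\bibitem{ATLASWW} ATLAS Collaboration, JHEP {\bf 04}, 026 (2024), arXiv:2312.00420.
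\bibitem{ATLAScomb} ATLAS Collaboration, Phys.\ Lett.\ B {\bf 860}, 139137 (2025), arXiv:2407.10798.
\bibitem{H5plane} H.~E.~Logan and M.~B.~Reimer, arXiv:1709.01883.
\bibitem{CKYamada} C.-W.~Chiang, A.-L.~Kuo and T.~Yamada, arXiv:1511.00865.
\bibitem{ILW} A.~Ismail, H.~E.~Logan and Y.~Wu, arXiv:2003.02272.
\bibitem{Das} M.~Chakraborti, D.~Das, N.~Ghosh, S.~Mukherjee and I.~Saha, arXiv:2308.02384.
\bibitem{NLO} D.~Chowdhury, P.~Mondal and S.~Samanta, arXiv:2404.18996.
\bibitem{CE} C.-W.~Chiang and K.~Enomoto, arXiv:2609.06139.
\bibitem{LR} H.~E.~Logan and V.~Rentala, arXiv:1502.01275.
\bibitem{HKL} K.~Hartling, K.~Kumar and H.~E.~Logan, arXiv:1404.2640.
\bibitem{AK} M.~Aoki and S.~Kanemura, arXiv:0712.4053.
\bibitem{GMCALC} K.~Hartling, K.~Kumar and H.~E.~Logan, arXiv:1412.7387.
\end{thebibliography}

\end{document}
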